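\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{sublemma}[lemma]{Sublemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\bar y}
\newcommand{\fp}{\operatorname{f.p.}\!\int_0^\infty}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A complete asymptotic expansion for the expected length of a random minimum spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the length of the minimum spanning tree of $K_n$ with independent uniform $[0,1]$ edge weights. Cooper, Frieze, Ince, Janson and Spencer proved that $\E L_n=\zeta(3)+c_1/n+(c_2+o(1))/n^{4/3}$. We show that $\E L_n$ has an asymptotic expansion to all orders, made up of powers $n^{-i/3}$ and logarithmic terms $n^{-m}\log n$. There is no term of order $n^{-5/3}$. The next two terms are $\frac8{27}n^{-2}\log n$ and $c_3n^{-2}$, with $c_3$ explicit.
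\end{abstract}

\section{Introduction}

Give the edges of $K_n$ independent weights, uniform on $[0,1]$, and let $L_n$ be the least total weight of a spanning tree. Frieze \cite{F} proved that $\E L_n\to\zeta(3)$. Steele \cite{St} obtained this limit for a wider class of distributions, and Janson \cite{Ja} showed that $L_n$ is asymptotically normal. Exact values for small $n$ are due to Fill and Steele \cite{FS} and Gamarnik \cite{Ga}. Li and Zhang \cite{LZ} showed that using exponential weights of mean one adds $\zeta(3)/n+O(n^{-2}\log^2n)$ to the expectation.

The most precise estimate that we know of is the theorem of Cooper, Frieze, Ince, Janson and Spencer \cite{CFIJS}, which confirmed an exponent suggested by Read \cite{Re}:
\begin{equation}\label{old}
\E L_n=\zeta(3)+\frac{c_1}{n}+\frac{c_2+o(1)}{n^{4/3}}.
\end{equation}
Here $c_1=0.0384956\ldots$ and $c_2\approx-1.7295$ are given by explicit integrals. The order of the next term is left open in \cite{CFIJS}. We continue \eqref{old} to all orders and evaluate the terms down to $n^{-2}$.

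\begin{theorem}\label{main}
There are real numbers $a_3,a_4,\dots$ and rational numbers $b_2,b_3,\dots$ such that, for every fixed integer $P\ge2$,
\[
\E L_n=\zeta(3)+\sum_{i=3}^{3P}\frac{a_i}{n^{i/3}}+\sum_{m=2}^{P}\frac{b_m\log n}{n^m}+O\bigl(n^{-P-1/3}\bigr).
\]
The expansion begins
\begin{equation}\label{new}
\E L_n=\zeta(3)+\frac{c_1}{n}+\frac{c_2}{n^{4/3}}+\frac{8}{27}\,\frac{\log n}{n^2}+\frac{c_3}{n^2}+O\bigl(n^{-7/3}\bigr),
\end{equation}
where, with $Q$ and $H$ as in \eqref{QH} below,
\begin{align*}
c_3&=\mathcal S+\frac8{45}\,\mathcal I+\frac5{12}\sqrt{\frac\pi2}\,\zeta\Bigl(\frac12\Bigr)-\frac{13}{12}\zeta(2)+\frac{\zeta(3)+\zeta(4)}2+\frac{4\gamma}9-\frac{59}{540},\\
\mathcal S&=\sum_{k\ge1}\left[\Bigl(\frac5{12k}-\frac7{12k^2}-\frac1{2k^3}\Bigr)Q(k)-\frac5{12}\sqrt{\frac{\pi}{2k}}+\frac5{36k}\right],\\
\mathcal I&=\int_0^\infty\left[\frac{(4+y^2)H(y)-4-\sqrt{2\pi}\,y}{y^3}-\frac{5}{3y(1+y)}-\frac y2\right]dy .
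\end{align*}
\end{theorem}

Here $\gamma$ is Euler's constant. A rough numerical evaluation, made without error bounds and not used below, gives $c_3\approx-3.1$. In Section~\ref{final} we deduce that $\E L_n$ is eventually decreasing, and we extend the expansion to other weight distributions.

Write $(k)_i=k(k-1)\cdots(k-i+1)$. Let $\mathcal B$ be the area under a normalized Brownian excursion, and let $\psi(y)=\E e^{y\mathcal B}=\sum_{\ell\ge0} w_\ell y^\ell$. We set
\begin{equation}\label{QH}
Q(k)=\sum_{i=1}^k\frac{(k)_i}{k^i},\qquad H(y)=e^{-y^2/24}\psi(y).
\end{equation}
Ramanujan's function $Q$ satisfies $Q(k)=\sqrt{\pi k/2}-\frac13+O(k^{-1/2})$, see \cite[\S1.2.11.3]{Kn}, so $\mathcal S$ converges. Since $w_1=\sqrt{\pi/8}$ and $w_2=5/24$ (see \cite{Jsurv}),
\begin{equation}\label{H0}
H(y)=1+\sqrt{\pi/8}\,y+\tfrac16y^2+O(y^3)\qquad(y\to0).
\end{equation}
Janson and Louchard \cite[Theorem 1.1]{JL} proved that, as $x\to\infty$, the density of $\mathcal B$ has an expansion
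$72\sqrt{6/\pi}\,x^2e^{-6x^2}(1-\frac19x^{-2}+\cdots)$ to all orders in $x^{-2}$. Multiply it by $x^ie^{xy-y^2/24}$ and integrate, expanding about $x=y/12$. This shows that $e^{-y^2/24}\psi^{(i)}(y)$, and hence every derivative of $H$, has a complete expansion in descending integer powers of $y$. In particular
\begin{equation}\label{Hinf}
H(y)=\tfrac12y^2-2+O(y^{-2})\qquad(y\to\infty),
\end{equation}
and this expansion can be differentiated term by term. By \eqref{H0} and \eqref{Hinf}, $\mathcal I$ converges absolutely.

Like \cite{CFIJS}, we count components of a random graph, but we do not sort them by their number of cycles. For connected graphs of fixed excess, complete expansions follow from the work of Wright \cite{Wr} and were developed by Flajolet, Salvy and Schaeffer \cite{FSS}. De Panafieu \cite{dP} treats linear excess. We need a remainder that can be summed over all excesses, and we prove such a bound in Sublemma~\ref{Spsi}. The vanishing of the $n^{-5/3}$ term is deduced from an identity of Janson and Spencer \cite{JS}.

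\section{Proof of Theorem \ref{main}}

Let the edges of $K_n$ appear at independent exponential times of mean one. The graph $\mathbb G_t$ at time $t$ is $G_{n,p}$ with $p=1-e^{-t}$. Let $\kappa(t)$ be its number of components, and let $\rho_k(t)$ be the expected number of components with $k$ vertices. For fixed $\beta\ge0$ put
\[
\cL_n=\cL_n(\beta)=\int_0^\infty(\E\kappa(t)-1)e^{-\beta t}\,dt .
\]
The formula $\E L_n=\int_0^1\E\kappa(G_{n,p})\,dp-1$, see \cite{Ja,CFIJS}, says that $\E L_n=\cL_n(1)$. Exponential weights correspond to $\beta=0$.

We use the critical scaling $x=kn^{-2/3}$, $\lambda=n^{1/3}(nt-1)$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $A\ge1$ define
\begin{align}
\omega(x,\lambda)&=\chi\Bigl(\frac{2\lambda}A\Bigr)\chi\Bigl(\frac{x}{3A}\Bigr)+\Bigl(1-\chi\Bigl(\frac{2\lambda}A\Bigr)\Bigr)\chi\Bigl(\frac{16x}{A}\Bigr),\label{omega}\\
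\cL_n^A&=\sum_{k\ge1}\int_0^\infty\omega(x,\lambda)\rho_k(t)e^{-\beta t}\,dt-\int_0^\infty\chi\Bigl(\frac{2\lambda}A\Bigr)e^{-\beta t}\,dt.\label{LA}
\end{align}
Note that $\omega=1$ for $x\le A/16$ and $\omega=0$ for $x\ge6A$.

Throughout, $n$ is large, and $c,C$ are positive \emph{absolute} constants that may change from line to line. Constants implicit in $O(\cdot)$ may also depend on $\beta$, on $\chi$, and on the order of an expansion or a derivative.

\begin{lemma}\label{L}\
\begin{enumerate}[(a)]
\item Uniformly for $1\le A\le\log n$, we have $\cL_n=\cL_n^A+O(n^5e^{-cA^3})$.
\item There are numbers $a_i(A)$, and numbers $b_m\in\mathbb Q[\beta]$ not depending on $A$, such that for every integer $M\ge3$, uniformly for $1\le A\le \log n$,
\[
\cL_n^A=\sum_{0\le i<3M}\frac{a_i(A)}{n^{i/3}}+\sum_{2\le m<M}\frac{b_m\log n}{n^m}+O\bigl(e^{CA^3}n^{-M+1/6}\bigr).
\]
\item The limits $a_i=\lim_{A\to\infty}a_i(A)$ exist, and $\cL_n$ has the asymptotic expansion
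\[
\cL_n\sim\sum_{i\ge0}a_in^{-i/3}+\sum_{m\ge2}b_mn^{-m}\log n .
\]
\item We have $a_0=\zeta(3)$, $a_1=a_2=a_5=0$, $a_3=c_1+(1-\beta)\zeta(3)$, $a_4=c_2$ and $b_2=8/27$. If $\beta=1$ then $a_6=c_3$.
\end{enumerate}
\end{lemma}

Theorem~\ref{main} is the case $\beta=1$ of (c) and (d).

\begin{remark}
For large $\lambda$ the giant component has $x\approx2\lambda$. The weight $\omega$ follows the giant until $\lambda$ is of order $A$, and then cancels it against the $-1$ in $\cL_n$. The constant $C$ in (b) does not depend on $M$. This allows us to take $A^3$ to be a large multiple of $\log n$ and make both errors smaller than any given power of $n$.
\end{remark}

\noindent{\bf Proof of Lemma \ref{L}.}

\medskip\noindent{\bf Part (a):} Truncation.

Put $\eps=An^{-1/3}$, and call a component \emph{large} if it has at least $\eps n/16$ vertices. We claim that, with probability $1-O(n^4e^{-cA^3})$,
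\begin{enumerate}[(i)]
\item whenever $\lambda\le A$, no component has more than $3\eps n$ vertices;
\item whenever $\lambda\ge A/2$ and $t\le1$, there is exactly one large component, and it has more than $\eps n/4$ vertices.
\end{enumerate}

We use the standard exploration process (see \cite[Chapter 11]{AS}). Explore $\mathbb G_t$ one vertex per step, starting at vertex $1$ and taking a new root whenever a component is finished. Give each vertex a sequence of independent trials with success probability $1-e^{-t}$. If the vertex is still undiscovered at step $i$, its $i$th trial decides whether it is adjacent to the vertex being explored. Let $Z_i\sim\operatorname{Bin}(n,1-e^{-it})$ count the vertices with a success among their first $i$ trials. If a component is finished at step $i$, then $Z_i\le i$. If the first component has more than $i$ vertices, then $Z_i\ge i$.

For $nt=1+\eps$ and $i=\lfloor3\eps n\rfloor$ we have $\E Z_i\le(1-\eps/3)i$, so $\P(Z_i\ge i)\le e^{-cA^3}$ by Chernoff's bound. A union bound over the starting vertex and monotonicity in $t$ give (i).

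Let $t_0=(1+\eps/4)/n$ and $\mathcal K=[\eps n/16,\eps n/4]$. For $t\ge t_0$ and $i\in\mathcal K$ we have $\E Z_i\ge(1+\eps/10)i$, so $\P(Z_i\le i)\le e^{-cA^3}$. It follows that $\mathbb G_{t_0}$ has a large component with probability at least $1-ne^{-cA^3}$. It also follows that $\rho_k(t)\le ne^{-cA^3}$ for $k\in\mathcal K$ and $t\ge t_0$.

A component of size $k$ merges with another at rate $k(n-k)$. The expected number of sets with size in $\mathcal K$ that form a component at some time in $[t_0,1]$ is therefore
\[
\sum_{k\in\mathcal K}\Bigl(\rho_k(1)+k(n-k)\int_{t_0}^1\rho_k(t)\,dt\Bigr)=O(n^4e^{-cA^3}).
\]
Suppose there is no such set. Then during $[t_0,1]$ two components that are not large never merge into a large one, so every large component contains a large component of $\mathbb G_{t_0}$. The latter are all joined by time $t_0+\eps/(4n)$, except with probability at most $n^2\exp(-(\eps n/16)^2\eps/(4n))\le n^2e^{-cA^3}$. This proves (ii).

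If (i) and (ii) hold and $t\le1$, the sum of $\omega$ over the components of $\mathbb G_t$ is exactly $\kappa(t)-1+\chi(2\lambda/A)$. In any case these two quantities differ by at most $n$. Thus $t\le1$ contributes $O(n^5e^{-cA^3})$ to $\cL_n-\cL_n^A$. For $t>1$ we have $\chi(2\lambda/A)=0$, and both $\E\kappa(t)-1$ and $\sum_k\omega\rho_k(t)$ are at most
\begin{equation}\label{tail}
\sum_{k\le n/2}\rho_k(t)\le\sum_{k\ge1}\bigl(ne^{-nt/2}\bigr)^k .
\end{equation}
This range contributes $O(e^{-n/2})$, and (a) follows.

\medskip\noindent{\bf Part (b):} Expansion of the truncated sum.

Let $P_k(t)$ be the probability that $G_{k,1-e^{-t}}$ is connected, and define $\Psi_k$ by
\[
P_k(t)=k^{k-2}t^{k-1}e^{-k^2t/2}\,\Psi_k(k^{3/2}t).
\]
From now on $h=k^{-1/2}$.

\begin{sublemma}\label{Spsi}
There is a random variable $D_k\in[0,k^2/2]$ with $\Psi_k(k^{3/2}t)=\E e^{tD_k}$. There are entire functions $\psi_0=\psi,\psi_1,\psi_2,\dots$, each $O(e^{C|y|^2})$, such that for every $J\ge0$
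\[
\Psi_k(y)=\sum_{j<J}\psi_j(y)h^j+O\bigl(h^Je^{C|y|^2}\bigr),
\]
uniformly for $k\ge1$ and $y\in\mathbb C$.
\end{sublemma}

\begin{proof}
Consider the formal series $g(z)=\sum_{k\ge0}e^{k^2t/2}(z/t)^k/k!$. By the exponential formula, $\log g=\sum_{k\ge1}P_k(t)e^{k^2t/2}(z/t)^k/k!$. With $\theta=z\,d/dz$, put
\[
V(z)=t\,\theta\log g=\sum_{k\ge1}\frac{k^{k-1}}{k!}\Psi_k(k^{3/2}t)z^k .
\]
The identity $tg'(z)=e^{t/2}g(e^tz)$ becomes
\begin{equation}\label{V}
V(z)=z\exp\Bigl(\frac t2+\int_0^1V(e^{rt}z)\,dr\Bigr).
\end{equation}
This is the recursion for rooted labelled trees in which each vertex has weight $e^{t/2}$, and each non-root vertex $v$ has the further weight $\int_0^1e^{rts_v}\,dr$. Here $s_v$ is the size of the subtree at $v$. So we may take $D_k=k/2+\sum_vr_vs_v$, where the tree is uniform and the $r_v$ are independent and uniform on $[0,1]$. (This is a variant of the classical link between connected graphs and tree inversions \cite{MR}.) As $\sum_v s_v$ is the sum of the depths, it is at most $\binom k2$, and $D_k\le k^2/2$. Hence
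\begin{equation}\label{triv}
0\le\mu_\ell(k):=\E D_k^\ell/\ell!\le(k^2/2)^\ell/\ell! .
\end{equation}

Write $V=\sum_\ell t^\ell V_\ell$. Then $V_0=T$ is the tree function, $T=ze^T$. As in \cite{Wr,JKLP}, the other $V_\ell$ are rational in $T$, and we need the following form of this fact. Let $Y=T/(1-T)$, so that $\theta T=Y$ and $\theta Y=Y(1+Y)^2$. Then, for $\ell\ge1$,
\begin{equation}\label{poly}
V_\ell=\sum_{d=1}^{3\ell-1}v_{\ell d}Y^d,\qquad v_{\ell d}\in\mathbb Q,\qquad 0\le v_{\ell d}\le(C\ell)^\ell .
\end{equation}
To see this, write \eqref{V} as
\begin{equation}\label{Vrec}
V=T\exp\Bigl(\frac t2+\sum_{i+j\ge1}\frac{t^{i+j}\,\theta^iV_j}{(i+1)!}\Bigr).
\end{equation}
By induction, for $j<\ell$ and $i+j\ge1$, $\theta^iV_j$ is a polynomial in $Y$ of degree at most $3j+2i-1$ with nonnegative rational coefficients. The coefficient of $t^\ell$ in \eqref{Vrec} thus gives $V_\ell=T(V_\ell+q_\ell(Y))$, where $q_\ell$ is such a polynomial of degree at most $3\ell-2$. So $V_\ell=Yq_\ell(Y)$. Finally, $Y=z+\cdots$ has nonnegative coefficients, so $v_{\ell d}\le[z^d]V_\ell\le e^d\mu_\ell(d)\le(C\ell)^\ell$ by \eqref{triv}.

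Lagrange inversion gives $k!\,k^{1-k}[z^k]T^i=i(k)_i/k^i$. Hence, for $k\ge d$,
\[
\frac{k!}{k^{k-1}}[z^k]Y^d=d\sum_i\binom id\frac{(k)_i}{k^i}=\frac{k\,(k)_d}{(d-1)!}\int_0^\infty u^d(1+u)^{k-d}e^{-ku}\,du=h^{-d-1}I_d(h),
\]
where the substitution $u=hs$ yields
\begin{equation}\label{Id}
I_d(h)=\frac{\prod_{i<d}(1-ih^2)}{(d-1)!}\int_0^\infty\Bigl(\frac s{1+hs}\Bigr)^d\exp\Bigl(-s^2\int_0^1\frac{r\,dr}{1+rhs}\Bigr)ds .
\end{equation}
Put $L=3\ell$. For $k\ge L$ we obtain
\[
k^{-3\ell/2}\mu_\ell(k)=\nu_\ell(h):=\sum_dv_{\ell d}\,h^{L-1-d}I_d(h).
\]

Regard $h$ as a real variable in $[0,L^{-1/2}]$. The exponent in \eqref{Id} is at most $-s^2/(2+2hs)\le(L-s\sqrt L)/2$, and its $i$th derivative in $h$ is $O(s^{i+2})$. By Leibniz's rule,
\[
\nu_\ell^{(J)}(h)=O\Bigl(L^{3J}\sum_d\frac{v_{\ell d}\,L^{-(L-1-d)/2}\,e^{L/2}}{(d-1)!}\int_0^\infty s^d(1+s)^{3J}e^{-s\sqrt L/2}\,ds\Bigr).
\]
The integral is $O(d!\,(4/\sqrt L)^{d+1})$, and any fixed power of $L$ is $O(2^\ell)$. So \eqref{poly} gives $\nu_\ell^{(J)}(h)=O((C/\ell)^{\ell/2})$. By Taylor's theorem there are numbers $w_{\ell j}=O((C/\ell)^{\ell/2})$ such that, for $k\ge3\ell$,
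\begin{equation}\label{mom}
k^{-3\ell/2}\mu_\ell(k)=\sum_{j<J}w_{\ell j}h^j+O\bigl((C/\ell)^{\ell/2}h^J\bigr).
\end{equation}
This remains true for $k<3\ell$. Indeed, the left side is then at most $(C/\ell)^{\ell/2}$ by \eqref{triv}, and $h^{-J}=O(2^\ell)$. Multiplying \eqref{mom} by $y^\ell$ and summing, with $\mu_0=1$, proves the expansion.

It remains to identify $\psi_0$. If $C(k,m)$ is the number of connected graphs with $k$ labelled vertices and $m$ edges, then
\[
\Psi_k(y)=e^{kt/2}\Bigl(\frac{e^t-1}t\Bigr)^{k-1}\sum_{i\ge0}\frac{C(k,k-1+i)}{k^{k-2}}(e^t-1)^i,\qquad t=yh^3.
\]
By Wright \cite{Wr} and Spencer \cite{Sp}, $C(k,k-1+i)\sim w_ik^{k-2+3i/2}$ for fixed $i$. So $[y^\ell]\Psi_k\to w_\ell$, and $\psi_0=\psi$.
\end{proof}

We have $\rho_k(t)=\binom nkP_k(t)e^{-k(n-k)t}$. Let $\Gamma_k$ have the gamma distribution with shape $k$ and scale $1$, and let $U_k=h(\Gamma_k-k)$. Put
\begin{gather*}
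\by=\frac y{1-yh/2},\qquad \Pi_k(v)=\prod_{i=0}^{k-1}\bigl(1+(k/2-i)h^3v\bigr),\\
K_k(y,u)=\Pi_k(\by)\,\Psi_k\bigl(\by(1+hu)\bigr)\,e^{-\beta h^3\by(1+hu)} .
\end{gather*}
When $y=k^{3/2}/n$ we have $\Pi_k(\by)=(n)_k/(n-k/2)^k$. The substitution $t=(1+hu)/(n-k/2)$ therefore gives
\begin{equation}\label{Fk}
\int_0^\infty\omega\rho_k(t)e^{-\beta t}\,dt=k^{-3}F_k(k^{3/2}/n),\qquad F_k(y):=\E\bigl[K_k(y,U_k)\,\omega(x,\lambda)\bigr],
\end{equation}
where $x$ and $\lambda$ are expressed through $y$, $h$ and $u=U_k$ by
\begin{equation}\label{Delta}
x=y^{2/3},\qquad 2\lambda=x(1+\Delta),\qquad 1+\Delta=\frac{1+2u/y}{1-yh/2}.
\end{equation}
In accordance with \eqref{omega}, we take $F_k(y)=0$ for all $y\ge(6A)^{3/2}$.

\begin{sublemma}\label{SF}
There is an absolute constant $\delta>0$, and there are smooth functions $f_j$ on $[0,\infty)$, depending on $A$ and vanishing for $y\ge(6A)^{3/2}$, such that for all $j,J,r\ge0$ we have $f_j^{(r)}=O(e^{CA^3})$ and
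\[
F_k^{(r)}(y)=\sum_{j<J}f_j^{(r)}(y)h^j+O\bigl(h^Je^{CA^3}\bigr)\qquad(k\ge1,\ 0\le yh\le\delta).
\]
\end{sublemma}

\begin{proof}
We may assume $y\le(6A)^{3/2}$, so every fixed polynomial in $y$ is $O(e^{A^3})$. We take $\delta\le1/4$.

First we expand $\Pi_k$. For complex $v$ with $|vh|\le1$,
\begin{equation}\label{logPi}
\log\Pi_k(v)=\frac{vh}2+\sum_{m\ge2}\frac{(-1)^{m-1}}mv^mh^{3m}\sum_{i=0}^{k-1}\Bigl(\frac k2-i\Bigr)^m
=-\frac{v^2}{24}+\frac{vh}2-\frac{v^4h^2}{320}+\cdots,
\end{equation}
where the omitted terms are of order $h^3$. The inner sum is a polynomial in $k$ of degree at most $m+1$, and has modulus at most $k(k/2)^m$. So the $m$th term is a polynomial in $v$ and $h$, the terms with $m\ge J+2$ sum to $O(|v|^{J+2}h^J)$, and $|\log\Pi_k(v)|\le C(1+|v|^2)$. Exponentiating, we see that for $|vh|\le1$ the function $\Pi_k$ has an expansion with the same kind of bounds as in Sublemma~\ref{Spsi}. By Cauchy's estimate on circles of radius $1/2$, both expansions may be differentiated at the points where we use them.

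Suppose that $|hu|\le1/2$. Insert these two expansions into $K_k\omega$, and then apply Taylor's theorem in $h$ to the resulting smooth functions of $(y,h,u)$. The arguments $\by$ and $\by(1+hu)$ stay in $[0,2y]$. Their derivatives, and those of $\omega$ and $e^{-\beta h^3\by(1+hu)}$, are bounded by polynomials in $y$ and $|u|$. For $\omega$ this uses the fact that $\omega=1$ when $y\le1/64$. Thus $K_k\omega$ and its $y$-derivatives have expansions in powers of $h$ with coefficients $O(e^{CA^3}(1+|u|)^B)$ and remainder $O(h^Je^{CA^3}(1+|u|)^B)$. The exponent $B$ depends on $J$ and $r$, but $C$ does not.

The density of $U_k$ is
\[
\frac{k^{k-1/2}e^{-k}}{\Gamma(k)\,(1+hu)}\exp\Bigl(-u^2\int_0^1\frac{s\,ds}{1+shu}\Bigr).
\]
For $|hu|\le1/2$ the inner integral is at least $1/3$. By Stirling's formula and Taylor's theorem, the density equals $e^{-u^2/2}\sum_{j<J}p_j(u)h^j+O(h^Je^{-u^2/4})$ there, with polynomials $p_j$. Multiply the expansions and integrate over $|hu|\le1/2$. Extending the integrals of the main terms to all real $u$ defines the $f_j$, at a cost of $O(e^{CA^3-ck})$.

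For $|hu|>1/2$ we use $D_k\le k^2/2$, which gives $\Psi_k^{(r)}(\by(1+hU_k))\le k^{r/2}e^{\delta\Gamma_k}$. The contribution of this range to $F_k^{(r)}$ is therefore
\[
O\Bigl(e^{CA^3}\E\bigl[(k+\Gamma_k)^Be^{\delta\Gamma_k};\,|\Gamma_k-k|>k/2\bigr]\Bigr).
\]
Now $\P(|\Gamma_k-k|>k/2)\le2e^{-ck}$ and $\E e^{3\delta\Gamma_k}=(1-3\delta)^{-k}$. By H\"older's inequality the contribution is $O(e^{CA^3-ck})$ if $\delta$ is a small enough absolute constant.
\end{proof}

For a function $\varphi(y,h,u)$, let $\av\varphi$ denote the formal power series in $h$ obtained as in this proof: multiply the expansions of $\varphi$, of $K_k$ and of the density of $U_k$, and integrate each coefficient over $u$. Thus $\av\omega=\sum_j f_jh^j$. We also write
\[
\av1=\sum_{j\ge0}H_j(y)h^j,\qquad H_{j,m}=H_j^{(m)}(0)/m! .
\]
The $H_j$ do not depend on $A$, and $f_j=H_j$ near $0$.

For fixed $k$ and large $n$ we have $\omega=1$ in \eqref{Fk}, and a gamma integral gives
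\begin{equation}\label{alpha}
k^{-3}F_k(k^{3/2}/n)=\frac{(n)_k}{k^3}\E\Bigl(n-\frac k2-\frac{D_k-\beta}k\Bigr)^{-k}=:\sum_{m\ge0}\frac{\alpha_m(k)}{n^m}.
\end{equation}
By Sublemma~\ref{SF} at $y=0$, we have $\alpha_m(k)\sim\sum_jH_{j,m}k^{(3m-j)/2-3}$ as $k\to\infty$.

We now sum \eqref{Fk} over $k$. Let $\tilde F_k=F_k-\sum_{j<3M}f_jh^j$. For $k\le\delta n$, Taylor's theorem in $y$ and Sublemma~\ref{SF} with $J=3M$, $r=M$ give
\begin{equation}\label{rem}
k^{-3}\tilde F_k(k^{3/2}/n)=\sum_{m<M}\frac1{n^m}\Bigl(\alpha_m(k)-\sum_{j<3M}H_{j,m}k^{(3m-j)/2-3}\Bigr)+O\Bigl(\frac{e^{CA^3}}{k^3n^M}\Bigr).
\end{equation}
The expression in parentheses is $O(k^{-3-3(M-m)/2})$. Hence \eqref{rem} also holds for $k>\delta n$, where its left side vanishes. The sum of \eqref{rem} over all $k$ is a polynomial in $1/n$ plus $O(e^{CA^3}n^{-M})$.

The other terms are harmonic sums, to which we apply the Mellin method \cite{FGD}. With $\hat f_j(s)=\int_0^\infty f_j(y)y^{s-1}\,dy$,
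\[
\sum_{k\ge1}k^{-3-j/2}f_j(k^{3/2}/n)=\frac1{2\pi\mathrm i}\int_{\Re s=1}\hat f_j(s)\,\zeta\Bigl(3+\frac{j+3s}2\Bigr)n^s\,ds .
\]
Repeated integration by parts continues $\hat f_j$ to the plane, with at most simple poles at $s=-m$ ($m\ge0$), of residue $H_{j,m}$. It also shows that $\hat f_j(s)=O(e^{CA^3}|s|^{-r})$ for every $r$, in vertical strips away from the poles. As $\zeta$ grows polynomially in such strips, we can move the contour to $\Re s=-M+1/6$, where the integral is $O(e^{CA^3}n^{-M+1/6})$.

To state the residues we use Hadamard's finite part $\fp$. This is the limit of $\int_a^b$ as $a\to0$ and $b\to\infty$, after divergent powers and logarithms of $a$ and $b$ have been discarded. Put
\begin{equation}\label{Theta}
\Theta_j(A)=\frac23\fp f_j(y)y^{-(7+j)/3}\,dy=\fp f_j(x^{3/2})x^{-3-j/2}\,dx .
\end{equation}
The pole at $s=-m$ contributes $H_{j,m}\,\zeta(3+(j-3m)/2)\,n^{-m}$. The pole of the zeta factor, at $s=-(4+j)/3$, contributes $\Theta_j(A)n^{-(4+j)/3}$. The exception is $j=3m-4$, when these two poles coincide and together contribute
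\begin{equation}\label{double}
\Bigl(H_{j,m}\bigl(\tfrac23\log n+\gamma\bigr)+\Theta_j(A)\Bigr)n^{-m}.
\end{equation}

The last integral in \eqref{LA} equals
\begin{equation}\label{time}
\int_0^{1/n}e^{-\beta t}\,dt+n^{-4/3}\int_0^\infty\chi(2\lambda/A)\,e^{-\beta/n-\beta\lambda n^{-4/3}}\,d\lambda ,
\end{equation}
which expands in powers of $n^{-1/3}$ with error $O(A^Mn^{-M})$. This proves the expansion in (b), with
\begin{equation}\label{bm}
b_m=\tfrac23H_{3m-4,m}.
\end{equation}
The $a_i(A)$ do not depend on $M$, by the uniqueness of asymptotic expansions for fixed $A$.

To see that $b_m\in\mathbb Q[\beta]$, note that $H_{3m-4,m}$ is the coefficient of $1/k$ in the expansion of $\alpha_m(k)$. By \eqref{alpha} and \eqref{poly}, $\alpha_m(k)$ is a linear combination of $1$ and the $h^{-d-1}I_d(h)$, with coefficients in $\mathbb Q[\beta,k,1/k]$. By \eqref{Id}, $[h^i]I_d$ is a rational combination of integrals $\int_0^\infty s^ae^{-s^2/2}\,ds$ with $a\equiv d+i\pmod 2$. Integer powers of $k$ arise only when $d+i$ is odd, and these integrals are then integers. This completes (b).

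\medskip\noindent{\bf Part (c):} Removing the truncation.

Fix a positive integer $P$. With $c$ and $C$ as in (a) and (b), choose $B$ with $cB\ge P+5$, and then an integer $M\ge P+4CB+2$. For $B\log n\le A^3\le4B\log n$ we obtain
\begin{equation}\label{both}
\cL_n=\sum_{i<3M}a_i(A)n^{-i/3}+\sum_{2\le m<M}b_mn^{-m}\log n+O(n^{-P}).
\end{equation}
Let $A_n=(2B\log n)^{1/3}$ and $A\in[A_n,A_{n^2}]$. For large $n$, both $A$ and $A_n$ are allowed in \eqref{both} when $n$ is replaced by $q^3n$, for each $q=1,\dots,3M$. Subtracting the two versions gives
\[
\sum_{i<3M}\bigl(a_i(A)-a_i(A_n)\bigr)n^{-i/3}q^{-i}=O(n^{-P}),\qquad q=1,\dots,3M.
\]
The Vandermonde matrix $(q^{-i})$ is invertible, so $a_i(A)-a_i(A_n)=O(n^{i/3-P})$.

Apply this to $n,n^2,n^4,\dots$ and add. For $i<3P$ we find that $a_i=\lim_{A\to\infty} a_i(A)$ exists and that $a_i(A_n)=a_i+O(n^{i/3-P})$. Since $P$ is arbitrary, the limit exists for every $i$. Now take $A=A_n$ in \eqref{both}. The terms with $i\ge3P$ are $O(n^{-P})$, and in the others we may replace $a_i(A_n)$ by $a_i$. This proves (c).

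\medskip\noindent{\bf Part (d):} The first coefficients.

Collecting \eqref{rem}, the residues and \eqref{time}, we have $a_0=\zeta(3)$, $a_1=a_2=0$ and
\begin{gather}
a_3=\sum_{k\ge1}\alpha_1(k)-1,\qquad a_4(A)=\Theta_0(A)-\frac A2\int_0^\infty\chi,\qquad a_5(A)=\Theta_1(A),\notag\\
\begin{split}
a_6(A)={}&\sum_{k\ge1}\Bigl(\alpha_2(k)-H_{0,2}-\frac{H_{1,2}}{\sqrt k}-\frac{H_{2,2}}k\Bigr)\\
&+H_{0,2}\,\zeta(0)+H_{1,2}\,\zeta(\tfrac12)+H_{2,2}\,\gamma+\frac\beta2+\Theta_2(A).
\end{split}\label{a6}
\end{gather}
By \eqref{alpha}, $k^3\alpha_1(k)=\E D_k+k/2-\beta$. Also $f_0$ does not depend on $\beta$. So $a_3+\beta\zeta(3)$ and $a_4$ do not depend on $\beta$, and their values follow from \eqref{old}. For the later coefficients we need $\psi_1$ and $\psi_2$.

\begin{sublemma}\label{S12}
Modulo $h^3$,
\[
\sum_j\psi_j(y)h^j\equiv e^{-yh/6}\Bigl(\psi(y)+h^2\bigl(\tfrac1{12}y\psi'(y)-\tfrac1{20}y^2\psi''(y)\bigr)\Bigr).
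\]
\end{sublemma}

\begin{proof}
Put $z=e^{-1-s}$. Then $1-T=\sqrt{2s}+\cdots$ is a convergent power series in $\sqrt s$. By \eqref{poly}, each $V_\ell$ with $\ell\ge1$ is a Laurent series in $\sqrt s$ with a pole of order at most $3\ell-1$. On setting $t=\tau^3$ and $s=\tau^2\sigma$ we can therefore write
\[
V=1-\tau R,\qquad R=\sum_{j\ge0}\tau^jR_j(\sigma),
\]
where the $R_j$ are formal series in descending powers of $\sqrt\sigma$, and $R_0=\sqrt{2\sigma}+\cdots$. The logarithm of \eqref{V} reads
\[
R'+R^2-2\sigma+\tau\bigl(1+\tfrac23R^3-\tfrac13R''\bigr)+\tau^2\bigl(\tfrac12R^4+\tfrac1{12}R'''\bigr)\equiv0\pmod{\tau^3}.
\]
Thus $R_0'+R_0^2=2\sigma$, the known Riccati equation behind Wright's constants (see \cite{Jsurv}). Let $\mathcal Df=f'+2R_0f$. After simplification by the Riccati equation, the next two orders are
\[
\mathcal DR_1=-\tfrac13-\tfrac43\sigma R_0,\qquad \mathcal DR_2=\tfrac29\sigma^2+\tfrac19R_0-\tfrac1{36}(R_0')^2 ,
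\]
where the second uses the solution of the first. The operator $\mathcal D$ is injective on our series, as the leading term shows. We have $\mathcal D\sigma=1+2\sigma R_0$, $\mathcal DR_0'=2$, $\mathcal DR_0''=-2(R_0')^2$ and $\mathcal D(\sigma^2R_0)'=10\sigma^2+2R_0$. So the solutions are
\begin{equation}\label{R12}
R_1=\tfrac16R_0'-\tfrac23\sigma,\qquad R_2=\tfrac1{72}R_0''+\tfrac1{45}(\sigma^2R_0)'+\tfrac1{30}.
\end{equation}

Singularity analysis \cite[Chapter VI]{AC} applies to $T$ and to polynomials in $Y$. A term $s^{-a}$ of $V_\ell$ contributes $e^kk^{a-1}/\Gamma(a)$ to the expansion of $[z^k]V_\ell$. Let $f\mapsto f^*$ be the linear map that sends $\sigma^{-a}$ to $\xi^{a-1}/\Gamma(a)$. With $\xi=k\tau^2$, Stirling's formula gives the identity of formal series
\[
\Bigl(1-\frac{h^2}{12}+\cdots\Bigr)\sum_j\psi_j(\xi^{3/2})h^j=-\sqrt{2\pi}\sum_jh^j\xi^{(j+3)/2}R_j^*(\xi).
\]
Now $(f')^*=-\xi f^*$, $(\sigma f)^*=(f^*)'$ and $1^*=\sigma^*=0$. With $y=\xi^{3/2}$, \eqref{R12} therefore gives $\psi_1=-y\psi/6$ and
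\[
\psi_2=\frac\psi{12}+\frac{y^2\psi}{72}-\frac{\xi^{7/2}}{45}\frac{d^2}{d\xi^2}\bigl(\xi^{-3/2}\psi(\xi^{3/2})\bigr)=\frac{y^2\psi}{72}+\frac{y\psi'}{12}-\frac{y^2\psi''}{20}.\qedhere
\]
\end{proof}

Put $G_i(y)=y^ie^{-y^2/24}\psi^{(i)}(y)$, so that
\begin{equation}\label{G}
G_1=yH'+\frac{y^2}{12}H,\qquad G_2=y^2H''+\frac{y^3}6H'+\Bigl(\frac{y^2}{12}+\frac{y^4}{144}\Bigr)H .
\end{equation}
By \eqref{logPi} and Sublemma~\ref{S12}, modulo $h^3$,
\begin{equation}\label{K2}
K_k\equiv e^{\by h/3}\Bigl[H+huG_1+h^2\Bigl(\Bigl(\frac{u^2}2-\frac1{20}\Bigr)G_2+\frac{G_1}{12}-\Bigl(\frac{\by^4}{320}+\frac{u\by}6\Bigr)H\Bigr)\Bigr],
\end{equation}
with $H,G_1,G_2$ evaluated at $\by\equiv y+\frac12y^2h+\frac14y^3h^2$. As $\E U_k=0$ and $\E U_k^2=1$, this yields
\begin{equation}\label{H12}
\begin{gathered}
H_0=H,\qquad H_1=\frac y3H+\frac{y^2}2H',\\
H_2=\Bigl(\frac{y^4}8+\frac{9y^2}{20}\Bigr)H''+\Bigl(\frac{59y^3}{120}+\frac y{12}\Bigr)H'+\frac{4y^2}{15}H .
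\end{gathered}
\end{equation}
From \eqref{H0} we get
\begin{equation}\label{Hj2}
H_{0,2}=\tfrac16,\qquad H_{1,2}=\tfrac5{12}\sqrt{\pi/2},\qquad H_{2,2}=\tfrac3{20}+\tfrac1{36}+\tfrac4{15}=\tfrac49 ,
\end{equation}
so $b_2=8/27$ by \eqref{bm}. From \eqref{Hinf} we get, as $y\to\infty$,
\begin{equation}\label{H12inf}
H_1=\tfrac23y^3-\tfrac23y+O(y^{-1}),\qquad H_2=\tfrac34y^4+O(1).
\end{equation}

Next we let $A\to\infty$ in \eqref{Theta}. We write $[y^a]_\infty$ for a coefficient in an expansion at $y=\infty$.

\begin{sublemma}\label{Slim}
We have
\[
\lim_{A\to\infty}\Theta_1(A)=\frac23\fp H_1(y)y^{-8/3}\,dy,\qquad
\lim_{A\to\infty}\Theta_2(A)=\frac23\fp H_2(y)y^{-3}\,dy+d_*,
\]
where $d_*=\sum_{r\ge1}\frac{(-1)^r}r[y^2]_\infty[h^2]\av{\Delta^r}$. This sum has finitely many nonzero terms.
\end{sublemma}

\begin{proof}
Let $j\in\{1,2\}$, and put $\Lambda_{j,r}(y)=[h^j]\av{\Delta^r}$, so that $\Lambda_{j,0}=H_j$. By \eqref{K2} and \eqref{Delta}, each $\Lambda_{j,r}$ has an expansion in descending integer powers of $y$. For $y\ge1/64$, the coefficients of $1,h,h^2$ in $K_k$ are bounded by a fixed polynomial in $y$ and $|u|$, and those in $\Delta^r$ are $O(y^{4-r}(1+|u|)^r)$. So $[y^2]_\infty\Lambda_{2,r}=0$ for large $r$.

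The weight $\omega$ depends on $\lambda$ only when $A/16\le x\le6A$. In this range, expand $\chi(2\lambda/A)=\chi(x(1+\Delta)/A)$ in powers of $\Delta$. The remainder after $r_0$ terms is $\Delta^{r_0}$ times a function of $\Delta$ that is bounded together with its derivatives. By the bounds just noted, it contributes $O(1/A)$ to $f_j$ if $r_0$ is a large constant, and hence $o(1)$ to $\Theta_j$. Since $\chi(x/3A)=1$ on the support of $\chi(x/A)$, and $\chi(x/A)=1$ near the support of $\chi(16x/A)$, we obtain
\[
\Theta_j(A)=\sum_{r<r_0}\frac1{r!}\fp\Bigl(\frac xA\Bigr)^r\chi^{(r)}\Bigl(\frac xA\Bigr)\Lambda_{j,r}(x^{3/2})\,x^{-3-j/2}\,dx+o(1).
\]

Insert the expansion of $\Lambda_{j,r}$ at infinity. A term $y^a$ produces $x^b$ with $b=(3a-j)/2-3$. If $b>-1$, it contributes a multiple of $A^{b+1}$. The case $b=-1$ requires $j=a=2$. By \eqref{H12inf} it does not occur for $r=0$. For $r\ge1$ we have $\int_0^\infty x^{r-1}\chi^{(r)}(x)\,dx=(-1)^r(r-1)!$, so these terms contribute $d_*$ in total. What remains is integrable at infinity. Its contribution tends to $0$ for $r\ge1$, and to the stated finite part for $r=0$. Finally, $\Theta_j(A)$ converges by (c), so the positive powers of $A$ cancel.
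\end{proof}

By Sublemma~\ref{Slim}, \eqref{H12} and an integration by parts,
\[
a_5=\frac49\fp H(y)y^{-5/3}\,dy=\frac23\int_0^\infty\frac{H(x^{3/2})-1-x^3/2}{x^2}\,dx .
\]

\begin{sublemma}\label{Szero}
The last integral is zero.
\end{sublemma}

\begin{proof}
Janson and Spencer \cite[Theorem 1.1 and Corollary 4.2]{JS} proved that, for every real $\lambda$,
\[
\int_\eta^\infty\frac{H(x^{3/2})\,e^{-x(\lambda-x/2)^2/2}}{\sqrt{2\pi}\,x^{3/2}}\,dx=\sqrt{\frac2{\pi\eta}}+\lambda+o(1)\qquad(\eta\to0).
\]
Together with $\int_0^\infty x^{-3/2}(1-e^{-x\lambda^2/2})\,dx=\sqrt{2\pi}\,|\lambda|$, this gives
\begin{equation}\label{JSid}
\int_0^\infty\frac{H(x^{3/2})\,e^{-x(\lambda-x/2)^2/2}-e^{-x\lambda^2/2}}{\sqrt{2\pi}\,x^{3/2}}\,dx=2\max(\lambda,0).
\end{equation}
Let $N$ be standard normal, and put
\[
e_A(x)=\E\chi\bigl((x+2Nx^{-1/2})/A\bigr),\qquad e_A^0(x)=\E\chi\bigl(2Nx^{-1/2}/A\bigr).
\]
Multiply \eqref{JSid} by $\chi(2\lambda/A)$ and integrate over $\lambda$. The two normal laws involved are at total variation distance $O(x^{3/2})$, and $e_A(x)\le\P(N>x^{3/2}/6)$ for $x\ge3A$. So Fubini's theorem applies. After subtracting $\int_0^\infty\frac x2e_A(x)\,dx$ from both sides, we get
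\[
\int_0^\infty\frac{(H(x^{3/2})-x^3/2)\,e_A(x)-e_A^0(x)}{x^2}\,dx=\int_0^\infty\frac x2\bigl(\chi(x/A)-e_A(x)\bigr)\,dx .
\]
The integrand on the left is $O(\min(x^{-1/2},x^{-2}))$, uniformly in $A$. As $A\to\infty$, the left side therefore tends to the integral in question. On the right, Taylor's theorem gives $\chi(x/A)-e_A(x)=O(A^{-2}x^{-1})$. So $x\le3A$ contributes $O(1/A)$, while $x>3A$ contributes $o(1)$ by the tail bound above.
\end{proof}

Thus $a_5=0$. Equation \eqref{a6} and Sublemma~\ref{Slim} determine $a_6$, and the appendix reduces it to $c_3$ when $\beta=1$. This proves Lemma~\ref{L}, and with it Theorem~\ref{main}. \hfill$\Box$

\section{Final remarks}\label{final}

\begin{remark}
It was observed in \cite{CFIJS} that $\E L_n$ cannot increase for all $n$, because $c_1>0$. The error term in \eqref{old} is too large to compare consecutive values. From \eqref{new} we get
\[
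\E L_{n+1}-\E L_n=-c_1n^{-2}+O(n^{-7/3}),
\]
so $\E L_n$ is strictly decreasing for all sufficiently large $n$. We have not made the threshold explicit.
\end{remark}

\begin{remark}
Taking $\beta=0$ in Lemma~\ref{L} gives the complete expansion for exponential weights. Since $a_4$, $a_5$ and $b_2$ do not depend on $\beta$,
\[
\cL_n(0)-\cL_n(1)=\zeta(3)/n+O(n^{-2}).
\]
This removes the factor $\log^2n$ from the estimate of Li and Zhang \cite{LZ}. Gupta \cite{Gu} has shown that the degree of a given vertex in the minimum spanning tree has second moment $10(n-1)/n-4\cL_n(0)$. That moment therefore has a complete expansion as well.
\end{remark}

\begin{remark}
Suppose the weights are nonnegative with finite mean, and that their distribution function is $C^\infty$ on some interval $[0,x_0]$, with value $0$ and derivative $1$ at $0$. Each weight can be written as $\varphi(\xi)$, where $\xi$ is exponential and $\varphi$ is nondecreasing and smooth near $0$, with $\varphi'(0)=1$. The expected length is then $\int_0^\infty(\E\kappa(t)-1)\,d\varphi(t)$.

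By \eqref{tail}, and because $\int e^{-t}\,d\varphi(t)<\infty$, the range $t>n^{-1}\log^2n$ contributes less than any power of $n$. Near $0$, Taylor's theorem in $1-e^{-t}$ gives $\varphi'(t)=\sum_{\beta=0}^Mq_\beta e^{-\beta t}+O(t^{M+1})$ with $\sum_\beta q_\beta=1$. So the expected length is $\sum_\beta q_\beta\cL_n(\beta)+O(n^{-M})$. Every such distribution thus has a complete expansion in the same scale. The coefficients of $n^{-4/3}$, $n^{-5/3}$ and $n^{-2}\log n$ are always $c_2$, $0$ and $8/27$.
\end{remark}

\appendix
\section{Appendix: Evaluation of $c_3$}

We evaluate the sum in \eqref{a6} and the two parts of $\lim\Theta_2(A)$.

\medskip\noindent{\bf The sum.}
From \eqref{Vrec}, $V_1=\frac12Y(1+Y)=-\frac12\theta\log(1-T)$ and $V_2=\frac1{24}\theta\bigl(5\theta Y-2Y(1+Y)\bigr)$. Hence
\[
\E D_k=\tfrac12kQ(k),\qquad \tfrac12\E D_k^2=\tfrac1{24}k^2\bigl(5k-2Q(k)\bigr).
\]
Expanding \eqref{alpha} to second order gives
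\[
k^3\alpha_2(k)=\frac{k+1}{2k}\E(D_k-\beta)^2+k\E(D_k-\beta)-\frac{k^3}{24}+\frac{3k^2}8-\frac k{12},
\]
and so
\[
\alpha_2(k)=\frac16+\frac7{12k}-\frac{1+12\beta}{12k^2}+\frac{\beta^2(k+1)}{2k^4}+\Bigl(\frac5{12k}-\frac{1+6\beta}{12k^2}-\frac\beta{2k^3}\Bigr)Q(k).
\]
For large $k$ the coefficient of $1/k$ is $\frac7{12}-\frac5{36}=\frac49$. This confirms $b_2=8/27$ without using Sublemma~\ref{S12}. For $\beta=1$, the sum in \eqref{a6} equals
\begin{equation}\label{A1}
\mathcal S-\tfrac{13}{12}\zeta(2)+\tfrac12\bigl(\zeta(3)+\zeta(4)\bigr).
\end{equation}

\medskip\noindent{\bf The integral.}
By \eqref{H12},
\[
\frac{H_2}{y^3}=\frac4{15}\,\frac{(4+y^2)H}{y^3}+\frac d{dy}\left[\Bigl(\frac y8+\frac9{20y}\Bigr)H'+\Bigl(\frac{11}{30}+\frac8{15y^2}\Bigr)H\right].
\]
By \eqref{Hinf} and \eqref{H0}, the expression in square brackets has constant term $-\frac1{60}$ at infinity and $\frac{109}{180}$ at $0$. Each function subtracted from $(4+y^2)H/y^3$ in the definition of $\mathcal I$ has finite part integral zero. Therefore
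\begin{equation}\label{A2}
\frac23\fp H_2(y)y^{-3}\,dy=\frac8{45}\,\mathcal I-\frac{56}{135}.
\end{equation}

\medskip\noindent{\bf The constant $d_*$.}
Let $E_r=\av{u^r}$. The formal identity $-\log(1+\Delta)=\log(1-yh/2)-\log(1+2u/y)$ gives
\begin{equation}\label{dstar}
d_*=[y^2]_\infty[h^2]\bigl(E_0\log(1-yh/2)\bigr)+\sum_{r\ge1}\frac{(-2)^r}r\,[y^{r+2}]_\infty[h^2]E_r .
\end{equation}
The first term is $-\frac12[y^1]_\infty H_1-\frac18[y^0]_\infty H=\frac7{12}$. By \eqref{G} and \eqref{Hinf},
\[
G_1=\tfrac1{24}y^4+\tfrac56y^2+O(1),\qquad G_2=\tfrac1{288}y^6+\tfrac7{36}y^4+O(y^2).
\]
So \eqref{K2} shows that $[h^2]E_r=O(y^6)$, and only $r\le4$ contribute to \eqref{dstar}. The moments of $U_k$ of orders $3,4,5,6$ are $2h$, $3+6h^2$, $20h+O(h^3)$ and $15+O(h^2)$. Hence, modulo $h^3$ and with all functions evaluated at $y$,
\begin{align*}
E_1&\equiv hG_1+h^2\bigl(\tfrac12y^2G_1'+\tfrac13yG_1-\tfrac16yH\bigr),& E_2&\equiv E_0+h^2(2G_1+G_2),\\
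E_3&\equiv2hE_0+3E_1,& E_4&\equiv3E_0+h^2(6H+20G_1+6G_2).
\end{align*}
In particular $[h^2]E_1=\frac7{72}y^5+\frac{37}{36}y^3+O(y)$. Using \eqref{H12inf}, the values of $[y^{r+2}]_\infty[h^2]E_r$ for $r=1,2,3,4$ are $\frac{37}{36},\frac{37}{36},\frac7{24},\frac1{48}$. Thus
\begin{equation}\label{A3}
d_*=\frac7{12}-\frac{37}{18}+\frac{37}{18}-\frac79+\frac1{12}=-\frac19 .
\end{equation}

Now insert \eqref{Hj2}, \eqref{A1}, \eqref{A2} and \eqref{A3} into the limit of \eqref{a6}, with $\beta=1$ and $\zeta(0)=-\frac12$. The rational terms add up to $-\frac1{12}+\frac12-\frac{56}{135}-\frac19=-\frac{59}{540}$, and we obtain $a_6=c_3$.

\end{document}
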